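\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Split}{\mathit{Split}}

\title{Two substitutions and the Plethystic Operators $Q_{m,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergeron, Garsia, Leven and Xin constructed symmetric function operators $Q_{m,n}$ by iterated commutators. They proved that the construction is unambiguous and yields a commuting family along each ray. They also showed that Negut's constant term formula for these operators is equivalent to a symmetrization identity, which they verified for $t=1/q$ and, by computer, for $m\le 7$. We give a short proof of these results, and of the identity itself for all $m,q,t$. Negut's operators are indexed by words in two letters and obey three simple rules. By the Jacobi identity, the rules survive the two substitutions that generate the Christoffel words, and the Euclidean algorithm does the rest. We use neither the Elliptic Hall Algebra, nor the structure theory of the Shuffle Algebra, nor the Dyck path algebra.
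\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M=(1-q)(1-t)$ and $\Omega[X]=\sum_{k\ge0}h_k[X]$. The operators $D_k$ of \cite{GHT} act on a symmetric function $F[X]$ by
\[
D_kF[X]=F[X+M/z]\,\Omega[-zX]\,\Big|_{z^k}.
\]
We write $\underline{F}$ for multiplication by $F$, and $\{A,B\}=\frac1M(AB-BA)$. A co-prime pair of positive integers $(m,n)$ has exactly one decomposition
\[
\Split(m,n)=(a,b)+(c,d)\qquad\text{with } a,b,c,d\ge0,\quad ad-bc=1,
\]
since $a$ must be the inverse of $n$ modulo $m$ in $\{1,\dots,m\}$. Bergeron, Garsia, Leven and Xin \cite{BGLX} define
\begin{equation}\label{Qdef}
Q_{1,0}=D_0,\qquad Q_{0,1}=-\underline{e}_1,\qquad Q_{m,n}=\{Q_{c,d},Q_{a,b}\}.
\end{equation}

Negut's operators have no recursion in them. Put
\[
\zeta(\rho)=\Omega[-M\rho]=\frac{(1-\rho)(1-qt\rho)}{(1-q\rho)(1-t\rho)},\qquad
K_m=\prod_{1\le i<j\le m}\zeta(z_i/z_j),
\]
and attach to a function $f(z_1,\dots,z_m)$ the operator
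\begin{equation}\label{opdef}
\op{f}\,F[X]=F\Big[X+\sum_{i=1}^m\frac M{z_i}\Big]\prod_{i=1}^m\Omega[-z_iX]\;f\,K_m\,\Big|_{z_1^0\cdots z_m^0}.
\end{equation}
For $m\ge1$ and $n\ge0$ the \emph{Negut operator} is ${\bf N}_{m,n}=\op{f_{m,n}}$, where
\[
f_{m,n}=\prod_{i=1}^m z_i^{-\epsilon_i}\prod_{i=1}^{m-1}\frac1{1-qt\,z_i/z_{i+1}},\qquad
\epsilon_i=\Big\lfloor \frac{in}m\Big\rfloor-\Big\lfloor \frac{(i-1)n}m\Big\rfloor .
\]

The work in \cite{BGLX} leads to two principal results, and we prove both. The first (Theorems 3.1 and 3.3 there) makes Negut's formula $Q_{m,n}={\bf N}_{m,n}$ equivalent to the vanishing of an explicit symmetrization, in its simplest form
\begin{equation}\label{sym}
\Sym_m\Big(f_{m,n}\Big(\frac{z_{c+1}}{z_c}-q-t+qt\,\frac{z_a}{z_{a+1}}\Big)K_m\Big)=0 .
\end{equation}
We show that both sides of the equivalence are true (Theorems \ref{negut} and \ref{symthm}). The second (Theorem 2.5 there) says that the $k$ brackets
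\begin{equation}\label{brackets}
\big\{Q_{(k-u)m+c,\,(k-u)n+d}\;,\;Q_{(u-1)m+a,\,(u-1)n+b}\big\}\qquad(1\le u\le k)
\end{equation}
have a common value $Q_{km,kn}$, that these operators commute for fixed $(m,n)$, and that they are the images, under a modular action, of operators $Q_{k,k}$ given explicitly in terms of $\nabla$. This is Theorems \ref{welldef}--\ref{nabla} below, which also give Conjectures 2.1 and 2.2 of \cite{BGLX}, with corrected signs.

The case $\Split(5,3)=(2,1)+(3,2)$ shows how the proof works. Record the exponents $\epsilon_i$ in the word $xy^{\epsilon_1}\cdots xy^{\epsilon_m}$, and write $\Phi(w)$ for the operator of a word $w$. We want
\[
\{\Phi(xxyxy),\Phi(xxy)\}=\Phi(xxy\cdot xxyxy).
\]
This comes from the easy identity $\{\Phi(y),\Phi(x)\}=\Phi(xy)$, that is $\{-\underline e_1,D_0\}=D_1$, by substituting $xxy$ for $x$ and $xxyxy$ for $y$. To justify the substitution, we place the easy identity in a set of three rules and check that the whole set is preserved by $(x,y)\mapsto(x,xy)$ and by $(x,y)\mapsto(xy,y)$. The check takes a few lines (Theorem \ref{key}). Macdonald polynomials enter only in the modular action and in the formula for $Q_{k,k}$.

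\bigskip
\noindent\textbf{Acknowledgment of earlier work}

The results are known, and our contribution is the proof. Negut \cite{N1} obtained his formulas, also for non co-prime indices, from a study of the Shuffle Algebra, its coproduct and its isomorphism with the Elliptic Hall Algebra of \cite{BS}. D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP} recently connected the $Q$ operators to Negut's without the Hall algebra, by working in the Dyck path algebra of \cite{CM,Me}.

The three rules are also known. The only one that needs a computation is a special case of a commutator formula of Negut \cite{N2}, for which Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} gave an elementary proof; we prove the case we need in the Appendix. Commutators with $D_0$ and $\underline e_1$ are likewise the basic tool of Ben Dali, Bonzom and Do{\l}\k{e}ga \cite{BBD}. The idea of a structure that reproduces itself at each step of the Euclidean algorithm appears in Mellit's replication of Dyck path algebra actions \cite{Me}. Proposition \ref{words} is classical \cite{BLRS}. Proposition \ref{criterion} is Theorem 2.1 of \cite{BGLX}, and we follow that paper in deriving \eqref{sym} and the modular action from it. What we have not found elsewhere is Theorem \ref{key}: the three rules reproduce themselves for purely formal reasons, so no larger algebra is needed.

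\section{Notation and auxiliary identities}

Scalars are taken in the fraction field of $\mathbb Q[[q,t]]$. A \emph{kernel} is a scalar multiple of a power series in $q,t$ whose coefficients are Laurent polynomials in $z_1,\dots,z_m$. Each fraction $1/(1-cz_i/z_j)$ with $c\in\{q,t,qt\}$ is expanded in powers of $c$. Kernels form an integral domain on which the symmetric group acts, so we may compute with them as with rational functions. In general \eqref{opdef} is a formal sum of homogeneous symmetric functions. If $f$ is homogeneous of degree $-n$, then $\op f$ raises degrees by $n$.

We call $fK_m$ the \emph{integrand} of $\op f$. The other factors in \eqref{opdef} are symmetric in the $z_i$. Hence we may permute the variables in any summand of an integrand without changing the operator. This is the Stanton--Stembridge trick used in \cite{BGLX}.

Replacing $X$ by $X+M/z_j$ multiplies $\Omega[-z_iX]$ by $\zeta(z_i/z_j)$. Thus $D_k=\op{z_1^{-k}}$ and, for homogeneous kernels,
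\begin{equation}\label{compose}
\op g\op f=\op{f(z_1,\dots,z_a)\,g(z_{a+1},\dots,z_{a+c})}.
\end{equation}
With $p_r^\perp=r\,\partial/\partial p_r$, we also read directly from \eqref{opdef} that
\begin{equation}\label{powers}
\big[\op f,\underline p_r\big]=p_r[M]\,\big\langle(z_1^{-r}+\dots+z_m^{-r})f\big\rangle,\qquad
\big[\op f,p_r^\perp\big]=\big\langle(z_1^{r}+\dots+z_m^{r})f\big\rangle .
\end{equation}

Now let $x,y$ be non-commuting letters, and let $\mathcal W$ be the linear span of $y$ and of all words that begin with $x$. For $w=xy^{a_1}\cdots xy^{a_m}$ set
\[
f_w=\prod_{i=1}^m z_i^{-a_i}\prod_{i=1}^{m-1}\frac1{1-qt\,z_i/z_{i+1}},\qquad \Phi(w)=\op{f_w}.
\]
Set $\Phi(y)=-\underline e_1$, and extend $\Phi$ linearly to $\mathcal W$. If $w$ begins with $x$ and contains $a$ letters $x$, then for any word $w'$
\begin{equation}\label{kernels}
f_w(z_1,\dots,z_a)\,f_{xw'}(z_{a+1},\dots)=\Big(1-qt\frac{z_a}{z_{a+1}}\Big)f_{wxw'},\qquad
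f_{wxyw'}=\frac{z_a}{z_{a+1}}\,f_{wyxw'} .
\end{equation}
Let $\alpha,\beta$ be the derivations of the free algebra on $x,y$ given by
\[
\alpha x=xy,\quad\alpha y=0,\qquad\qquad\beta x=0,\quad\beta y=xy .
\]
Both preserve $\mathcal W$.

\begin{definition}
A linear map $\phi$ from $\mathcal W$ to an associative algebra is \emph{admissible} if
\begin{align}
\{\phi(y),\phi(w)\}&=\phi(\alpha w),\tag{R1}\\
\{\phi(w),\phi(x)\}&=\phi(\beta w),\tag{R2}\\
\phi(xw')\,\phi(wy)&=\phi\big(w\,(yx-qt\,xy)\,w'\big).\tag{R3}
\end{align}
In (R1) and (R2), $w$ is any element of $\mathcal W$. In (R3), $w$ is a word beginning with $x$, and $w'$ is any word, possibly empty.
\end{definition}

\begin{proposition}\label{base}
The map $\Phi$ is admissible.
\end{proposition}

\begin{proof}
Rule (R1) is trivial for $w=y$. For the other words it is the first identity in \eqref{powers} with $r=1$, because dividing $f_w$ by $z_i$ inserts a $y$ after the $i$-th $x$. Rule (R3) follows from \eqref{compose} and \eqref{kernels}. Rule (R2) for $w=y$ is (R1) for $w=x$. For the other words it is the telescoping sum computed in the Appendix.
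\end{proof}

The next result is needed only to obtain \eqref{sym} and the modular action. Here $\Sym_k$ denotes the average over all permutations of $z_1,\dots,z_k$.

\begin{proposition}\label{criterion}
Let $f_k$ be a kernel in $k$ variables for $1\le k\le m$. Then $\sum_k\op{f_k}=0$ if and only if $\Sym_k(f_kK_k)=0$ for every $k$.
\end{proposition}

\begin{proof}
Sufficiency is the symmetry noted above. Conversely, suppose that $\sum_k\op{f_k}=0$. Repeated use of \eqref{powers} gives
\[
\sum_k\big\langle G(z_1^{-1},\dots,z_k^{-1})\,H(z_1,\dots,z_k)\,f_k\big\rangle=0
\]
for all symmetric functions $G,H$. Take $G=e_m^l$ with $l\ge1$, so that only $k=m$ survives. Apply the operator to $1$ and set $X=0$. We find that
\[
(z_1\cdots z_m)^{-l}H(z_1,\dots,z_m)\,\Sym_m(f_mK_m)\,\Big|_{z_1^0\cdots z_m^0}=0 .
\]
The multipliers $(z_1\cdots z_m)^{-l}H$ include the orbit sum of every Laurent monomial. Hence every coefficient of $\Sym_m(f_mK_m)$ vanishes, and we conclude by induction on $m$.
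\end{proof}

Finally, let $\widetilde H_\mu$ be the modified Macdonald basis, let $B_\mu=\sum_i\sum_{j=1}^{\mu_i}t^{i-1}q^{j-1}$, and let $\nabla$ be the operator that multiplies $\widetilde H_\mu$ by the product of the monomials of $B_\mu$. The only facts we quote without proof are the following identities from \cite{GHT}:
\begin{equation}\label{mac}
D_0\widetilde H_\mu=(1-MB_\mu)\widetilde H_\mu,\qquad\qquad\nabla\underline e_1\nabla^{-1}=-D_1 .
\end{equation}
In particular $\nabla$ commutes with $D_0$.

\section{The action of two substitutions and the Negut formula}

Let $N$ and $S$ be the endomorphisms of the free algebra defined by
\[
Nx=x,\quad Ny=xy,\qquad\qquad Sx=xy,\quad Sy=y .
\]
Both preserve $\mathcal W$.

\begin{theorem}\label{key}
If $\phi$ is admissible, then so are $\phi\circ N$ and $\phi\circ S$. Moreover
\begin{equation}\label{gamma}
\{\phi(xy),\phi(w)\}=\phi(\gamma w)\qquad(w\in\mathcal W),
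\end{equation}
where $\gamma$ is the derivation with $\gamma x=x\cdot xy$ and $\gamma y=-xy\cdot y$. Note that $\gamma(xy)=0$.
\end{theorem}

\begin{proof}
By (R1), $\phi(xy)=\{\phi(y),\phi(x)\}$. The Jacobi identity with (R1) and (R2) therefore gives \eqref{gamma} with $\gamma=\beta\alpha-\alpha\beta$. This derivation takes the stated values on $x$ and $y$. Next we have
\[
\gamma N=N\alpha,\qquad \beta N=N\beta,\qquad\qquad \alpha S=S\alpha,\qquad -\gamma S=S\beta .
\]
Indeed, the two sides of each equality obey the same twisted Leibniz rule, and they take the same values on $(x,y)$. These values are, in order, $(xxy,0)$, $(0,xxy)$, $(xyy,0)$ and $(0,xyy)$. Consequently
\begin{align*}
\{\phi(Ny),\phi(Nw)\}&=\phi(\gamma Nw)=\phi(N\alpha w),&
\{\phi(Nw),\phi(Nx)\}&=\phi(\beta Nw)=\phi(N\beta w),\\
\{\phi(Sy),\phi(Sw)\}&=\phi(\alpha Sw)=\phi(S\alpha w),&
\{\phi(Sw),\phi(Sx)\}&=-\phi(\gamma Sw)=\phi(S\beta w).
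\end{align*}
These are (R1) and (R2) for the two new maps. For (R3), put $C=yx-qt\,xy$ and note that $NC=xC$ and $SC=Cy$. So (R3) for $\phi\circ N$ is (R3) for $\phi$ at the pair of words $\big((Nw)x,\;Nw'\big)$. Likewise (R3) for $\phi\circ S$ is (R3) for $\phi$ at the pair $\big(Sw,\;y(Sw')\big)$.
\end{proof}

On the column vector that counts the letters $x$ and $y$ of a word, our substitutions act by
\[
N=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad S=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\]
Let $G^+$ be the monoid of matrices in $SL_2(\mathbb Z)$ with non-negative entries. In any element of $G^+$ other than the identity, exactly one row is entrywise at least as large as the other. Subtracting rows repeatedly shows that each $\Xi\in G^+$ is a product of $N$'s and $S$'s in exactly one way. We use the same letter $\Xi$ for the corresponding substitution. By Proposition \ref{base} and Theorem \ref{key},
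\begin{equation}\label{all}
\Phi\circ\Xi\ \text{ is admissible for every }\Xi\in G^+ .
\end{equation}
The \emph{matrix of} $\Split(m,n)=(a,b)+(c,d)$ is $\left[\begin{smallmatrix}a&c\\b&d\end{smallmatrix}\right]\in G^+$. Conversely, the columns of any element of $G^+$ form the $\Split$ of their sum.

Let $w_{m,n}=xy^{\epsilon_1}\cdots xy^{\epsilon_m}$ for $m\ge1$, and let $w_{0,1}=y$. Thus ${\bf N}_{m,n}=\Phi(w_{m,n})$.

\begin{proposition}\label{words}
For $\Xi\in G^+$ we have $\Xi\,w_{m,n}=w_{\Xi(m,n)}$. Moreover there are words $U',V'$ such that
\begin{equation}\label{overlap}
\Xi x=xU',\qquad \Xi y=V'y,\qquad \Xi(xy)=V'\,xy\,U' .
\end{equation}
\end{proposition}

\begin{proof}
For the first claim it suffices to treat $N$ and $S$, and the case of $w_{0,1}$ is clear. Passing from $(m,n)$ to $(m,m+n)$ raises each $\epsilon_i$ by one, which is the effect of $S$. The $j$-th $y$ of $w_{m,n}$ is preceded by exactly $\lceil jm/n\rceil$ letters $x$. Passing to $(m+n,n)$ raises this number by $j$ and the total number of $x$'s by $n$, which is the effect of $N$.

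For the identity matrix, \eqref{overlap} holds with $U',V'$ empty. If $(U',V')$ works for $\Xi$, then $\big(NU',(NV')x\big)$ works for $N\Xi$ and $\big(y(SU'),SV'\big)$ works for $S\Xi$.
\end{proof}

\begin{theorem}[Negut's formula]\label{negut}
For every co-prime pair $(m,n)$ we have $Q_{m,n}=\Phi(w_{m,n})$. In particular $Q_{m,n}={\bf N}_{m,n}$ for $m\ge1$.
\end{theorem}

\begin{proof}
This holds for $(1,0)$ and $(0,1)$. Otherwise let $\Xi$ be the matrix of $\Split(m,n)$. By \eqref{all} we may apply (R1) to $\Phi\circ\Xi$ with $w=x$. By Proposition \ref{words} the result is
\begin{equation}\label{rec}
\{\Phi(w_{c,d}),\Phi(w_{a,b})\}=\Phi(w_{m,n}),
\end{equation}
which is the recursion \eqref{Qdef}.
\end{proof}

\begin{theorem}\label{symthm}
The identity \eqref{sym} holds for all co-prime $(m,n)$ with $m\ge2$. Moreover $\Sym_m\big((\Pi-f_{m,n})K_m\big)=0$ for any Laurent polynomial $\Pi(z_1,\dots,z_m)$ with $\op\Pi=Q_{m,n}$.
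\end{theorem}

\begin{proof}
The second claim is Theorem \ref{negut} together with Proposition \ref{criterion}. For the first, put $U=w_{a,b}$ and $V=w_{c,d}$. Both words begin with $x$, since $m\ge2$ forces $a,c\ge1$. By \eqref{overlap}, $w_{m,n}=UV=V'xyU'$, while $VU=V'yxU'$. Hence \eqref{kernels} gives $f_{VU}=f_{m,n}\,z_{c+1}/z_c$. By \eqref{compose} and \eqref{kernels}, the operator $M\Phi(UV)-\Phi(V)\Phi(U)+\Phi(U)\Phi(V)$ has kernel
\[
f_{m,n}\Big(M-\Big(1-qt\frac{z_a}{z_{a+1}}\Big)+\frac{z_{c+1}}{z_c}\Big(1-qt\frac{z_c}{z_{c+1}}\Big)\Big)
=f_{m,n}\Big(\frac{z_{c+1}}{z_c}-q-t+qt\frac{z_a}{z_{a+1}}\Big).
\]
This operator is zero by \eqref{rec}, and Proposition \ref{criterion} gives \eqref{sym}.
\end{proof}

Let $\mathcal A$ be the span of the non-empty products of $D_0,D_1,D_2,\dots$.

\begin{theorem}\label{action}
The algebra $\mathcal A$ is bi-graded, with $D_k$ in bi-degree $(1,k)$. The monoid $G^+$ acts on it by algebra endomorphisms, with $N$ acting as conjugation by $\nabla$ and $S$ as $D_k\mapsto D_{k+1}$. For co-prime $(m,n)$ with $m\ge1$ we have $Q_{m,n}\in\mathcal A$ and $\Xi\,Q_{m,n}=Q_{\Xi(m,n)}$.
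\end{theorem}

\begin{proof}
By \eqref{compose}, $D_{k_r}\cdots D_{k_1}=\op{z_1^{-k_1}\cdots z_r^{-k_r}}$. The vanishing condition in Proposition \ref{criterion} splits according to the number $r$ of variables and the degree in them. It is also unaffected by division by $z_1\cdots z_r$. This gives the bi-grading and shows that $S$ is well defined.

Multiplication by $N$ or $S$ takes the matrix of a $\Split$ to the matrix of a $\Split$, so we can argue by induction along \eqref{Qdef}. Starting from $Q_{1,n}=D_n$, we get $Q_{m,n}\in\mathcal A$ and $SQ_{m,n}=Q_{m,m+n}$. Starting from $Q_{1,0}$ and $Q_{0,1}$ and using \eqref{mac}, we get $\nabla Q_{m,n}\nabla^{-1}=Q_{m+n,n}$. In particular $N$ preserves $\mathcal A$. Since $G^+$ is free on $N$ and $S$, the action is defined.
\end{proof}

\begin{remark}
In \cite{BGLX} this action is described as one of the whole group $SL_2(\mathbb Z)$. On $\mathcal A$ it has to be read as above, because $D_0$ is not in the image of $S$. Only elements of $G^+$ are used there.
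\end{remark}

\section{The operators $Q_{km,kn}$}

Throughout this section $(m,n)$ is a co-prime pair of positive integers, $\Xi$ is the matrix of $\Split(m,n)$, and $\phi=\Phi\circ\Xi$, which is admissible by \eqref{all}. Write $P=xy$. Then $w_{i+1,i}=N(xy^i)=xP^i$, $w_{j,j+1}=S(x^jy)=P^jy$ and $w_{k,k}=P^k$. By Proposition \ref{words} and Theorem \ref{negut},
\begin{align*}
A_i&:=\phi(xP^i)=Q_{im+a,\,in+b}&&(i\ge0),\\
B_j&:=\phi(P^jy)=Q_{jm+c,\,jn+d}&&(j\ge0),\\
E_k&:=\phi(P^k)={\bf N}_{km,kn}&&(k\ge1).
\end{align*}
We set $E_0=1$. Since $\gamma P=0$, formula \eqref{gamma} gives
\begin{equation}\label{shift}
\{E_1,A_i\}=A_{i+1},\qquad\{E_1,B_j\}=-B_{j+1},\qquad\{E_1,E_k\}=0 .
\end{equation}

\begin{theorem}\label{welldef}
Each of the $k$ brackets \eqref{brackets} is equal to
\[
T_k:=\sum_{l=0}^{k-1}\phi\big(P^{k-1-l}\,xP^ly\big).
\]
We may therefore set $Q_{km,kn}=T_k$, and then $Q_{km,kn}=\Xi\,Q_{k,k}$.
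\end{theorem}

\begin{proof}
We must show that $\{B_j,A_i\}=T_{i+j+1}$. For $i=0$ this is (R2) with $w=P^jy$. Now $\gamma$ kills $P$, and $\gamma(xP^ly)=xP^{l+1}y-xP^{l+1}y=0$. Hence $\{E_1,T_k\}=0$ for all $k$. If the claim holds for $i$ and all $j$, then by \eqref{shift}
\[
0=\{E_1,\{B_j,A_i\}\}=\{B_j,A_{i+1}\}-\{B_{j+1},A_i\},
\]
which is the claim for $i+1$. The last assertion is Theorem \ref{action}, applied to $Q_{1,1}$ if $k=1$ and to the two entries of $Q_{k,k}=\{Q_{k-1,k},Q_{1,0}\}$ if $k\ge2$.
\end{proof}

\begin{theorem}\label{commute}
For fixed $(m,n)$, the operators $Q_{km,kn}$ and ${\bf N}_{km,kn}$, $k\ge1$, all commute with one another. The series $E(\tau)=\sum_{k\ge0}E_k\tau^k$ and $T(\tau)=\sum_{k\ge1}T_k\tau^k$ satisfy
\begin{equation}\label{ET}
1+\frac{qt-1}{qt}\,T(\tau)=E(\tau/qt)^{-1}E(\tau).
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{ET}. Put $R=yx$ and $\psi(W)=\phi(xWy)$. Since $P^ix=xR^i$,
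\[
E(\tau)=1+\tau\,\psi\Big(\frac1{1-\tau R}\Big),\qquad
T(\tau)=\tau\,\psi\Big(\frac1{1-\tau R}\cdot\frac1{1-\tau P}\Big).
\]
Rule (R3) reads $\psi(W')\psi(W)=\psi\big(W(R-qtP)W'\big)$. Using $\tau(R-qtP)=(1-qt\tau P)-(1-\tau R)$, we get
\[
E(\tau)\,T(qt\tau)=qt\tau\,\psi\Big(\frac1{(1-qt\tau R)(1-\tau R)}\Big)=\frac{qt}{qt-1}\big(E(qt\tau)-E(\tau)\big).
\]
This is \eqref{ET} with $qt\tau$ in place of $\tau$. It shows that each $T_k$ is a polynomial in the $E$'s. Since $(qt)^k\ne1$, it also shows that each $E_k$ is a polynomial in the $T$'s. So it remains only to prove that $E(\tau)$ commutes with every $T_k$.

For $i,j\ge1$, rule (R3) gives
\[
\phi(P^ixP^j)=A_jE_i+qt\,\phi(P^{i-1}xP^{j+1}),\qquad
\phi(P^iyP^j)=E_jB_i+qt\,\phi(P^{i+1}yP^{j-1}).
\]
The expansion of $1/\zeta$ gives $h_j[M]=M\big(1+qt+\dots+(qt)^{j-1}\big)$ for $j\ge1$. Applying (R2) and (R1) to $P^k$ and iterating the two recursions, we obtain
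\begin{align}
[E_k,A_0]&=M\sum_{i=0}^{k-1}\phi(P^ixP^{k-i})=\sum_{j=1}^kh_j[M]\,A_jE_{k-j},\label{EA}\\
[B_0,E_k]&=M\sum_{i=1}^{k}\phi(P^iyP^{k-i})=\sum_{j=1}^kh_j[M]\,E_{k-j}B_j .\label{EB}
\end{align}
By \eqref{shift}, bracketing \eqref{EB} repeatedly with $E_1$ shifts the indices of the $B$'s and changes nothing else, apart from an overall sign. Hence
\[
E(\tau)A_0E(\tau)^{-1}=\sum_{j\ge0}h_j[M]\tau^jA_j,\qquad
E(\tau)^{-1}B_iE(\tau)=\sum_{j\ge0}h_j[M]\tau^jB_{i+j}\quad(i\ge0).
\]
Since $\Omega[\tau M]\,\Omega[-\tau M]=1$, the second family of relations inverts to
\[
E(\tau)B_iE(\tau)^{-1}=\sum_{l\ge0}h_l[-M]\tau^lB_{i+l}.
\]
We now conjugate $T_k=\{B_{k-1},A_0\}$ and use Theorem \ref{welldef}:
\[
E(\tau)T_kE(\tau)^{-1}=\sum_{j,l\ge0}h_l[-M]\,h_j[M]\,\tau^{j+l}\,T_{k+j+l}=T_k .\qedhere
\]
\end{proof}

\begin{theorem}\label{nabla}
For all $k\ge1$,
\begin{equation}\label{diag}
{\bf N}_{k,k}=(-1)^k\,\nabla\underline e_k\nabla^{-1},\qquad
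Q_{k,k}=\frac{qt}{qt-1}\,\nabla\,\underline h_k\big[X\big(\tfrac1{qt}-1\big)\big]\,\nabla^{-1}.
\end{equation}
Moreover, for every co-prime pair $(m,n)$ of positive integers,
\begin{equation}\label{conj}
{\bf N}_{km,kn}=\sum_{\lambda\vdash k}m_\lambda\Big[\frac{qt}{qt-1}\Big]\Big(\frac{qt-1}{qt}\Big)^{l(\lambda)}\prod_{i=1}^{l(\lambda)}Q_{\lambda_im,\lambda_in}.
\end{equation}
\end{theorem}

\begin{proof}
Take first $(m,n)=(1,1)$, so that $A_j=Q_{j+1,j}=\nabla D_j\nabla^{-1}$ and $A_0=D_0$. By the definition of $D_j$,
\[
D_j\big(\Omega[-\tau X]F\big)=\Omega[-\tau X]\;\zeta(\tau/z)\,F[X+M/z]\,\Omega[-zX]\,z^{-j}\Big|_{z^0}.
\]
Multiply by $h_j[M]\tau^j$ and sum over $j\ge0$. The factor $\zeta(\tau/z)$ cancels, and the right side becomes $\Omega[-\tau X]D_0F$. Conjugating by $\nabla$, we see that the operators $E'_k=\nabla\underline h_k[-X]\nabla^{-1}$ satisfy \eqref{EA}. If $E_j=E'_j$ for all $j<k$, it follows that $E_k-E'_k$ commutes with $D_0$. This difference raises degrees by $k$. By \eqref{mac}, $D_0$ is diagonalizable and has no eigenvalue in common on two different degrees, since $B_\mu$ has $|\mu|$ terms. Hence $E_k=E_k'$. This is the first formula in \eqref{diag}, and \eqref{ET} turns it into the second.

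For general $(m,n)$, Theorem \ref{commute} provides an algebra homomorphism on symmetric functions with $h_k[-X]\mapsto E_k$. By \eqref{ET} it sends $h_k[X(\frac1{qt}-1)]$ to $\frac{qt-1}{qt}T_k$. Applying it to the Cauchy expansion
\[
h_k[-X]=\sum_{\lambda\vdash k}m_\lambda\Big[\frac{qt}{qt-1}\Big]\,h_\lambda\big[X\big(\tfrac1{qt}-1\big)\big]
\]
gives \eqref{conj}.
\end{proof}

\begin{remark}
Conjecture 2.1 of \cite{BGLX} is the first formula in \eqref{diag} without the sign $(-1)^k$. The sign is needed already for ${\bf N}_{1,1}=D_1$, by \eqref{mac}. Conjecture 2.2 there is \eqref{conj} with an extra factor $(-1)^{k-l(\lambda)}$ in each term.
\end{remark}

\section{APPENDIX}

\centerline{\textbf{The commutator of $\Phi(w)$ with $D_0$}}
\medskip

We prove that $M\Phi(\beta w)=\Phi(w)D_0-D_0\Phi(w)$ for $w=xy^{a_1}\cdots xy^{a_m}$. Both sides involve $m+1$ variables, which we call $z_1,\dots,z_m,v$. Put
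\[
\kappa_i=\prod_{j\le i}\zeta(z_j/v)\prod_{j>i}\zeta(v/z_j)\quad(0\le i\le m),\qquad
\pi_i=\prod_{j<i}\zeta(z_j/v)\prod_{j>i}\zeta(v/z_j)\quad(1\le i\le m).
\]
By \eqref{compose}, the right side has integrand $f_wK_m(\kappa_0-\kappa_m)$. We bring the left side to the same form by renaming variables. We use the conventions $z_0=0$ and $1/z_{m+1}=0$.

The derivation $\beta$ acts on the $i$-th block $xy^{a_i}$ of $w$ by replacing it with $\sum_{j=0}^{a_i-1}xy^jxy^{a_i-j}$. In these terms, name the variables $z_1,\dots,z_{i-1},s,s',z_{i+1},\dots,z_m$, in this order, and put $\rho=s/s'$. The factors of the integrand that involve only $s$ and $s'$, multiplied by $M$, sum to
\[
M\,s^{-a_i}(\rho+\dots+\rho^{a_i})\,\frac{\zeta(\rho)}{1-qt\rho}
=\big(s^{-a_i}-s'^{\,-a_i}\big)\frac{M\rho}{(1-q\rho)(1-t\rho)}
=\big(s^{-a_i}-s'^{\,-a_i}\big)\big(1-\zeta(\rho)\big).
\]
The other factors that involve $s$ or $s'$ are
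\[
\frac{1}{(1-qt\,z_{i-1}/s)(1-qt\,s'/z_{i+1})}\;\prod_{j<i}\zeta(z_j/s)\zeta(z_j/s')\prod_{j>i}\zeta(s/z_j)\zeta(s'/z_j).
\]
Rename $(s,s')$ as $(z_i,v)$ in the term containing $s^{-a_i}$, and as $(v,z_i)$ in the term containing $s'^{\,-a_i}$. Then $M\Phi(\beta w)$ has integrand $f_wK_m\Sigma$, where
\[
\Sigma=\sum_{i=1}^m\pi_i\left(\big(1-\zeta(z_i/v)\big)\frac{1-qt\,z_i/z_{i+1}}{1-qt\,v/z_{i+1}}
-\big(1-\zeta(v/z_i)\big)\frac{1-qt\,z_{i-1}/z_i}{1-qt\,z_{i-1}/v}\right).
\]
It remains to prove the rational function identity $\Sigma=\kappa_0-\kappa_m$.

For $0\le i\le m$ let $\rho_i=z_i/v$ and $\rho'_i=v/z_{i+1}$, and set
\[
g(\rho)=\frac1{\zeta(\rho)}-1=\frac{M\rho}{(1-\rho)(1-qt\rho)} .
\]
For $1\le i\le m$ we have
\begin{equation}\label{tele}
\pi_i\big(1-\zeta(z_i/v)\big)=\pi_i-\kappa_i=\kappa_i\,g(\rho_i),\qquad
\pi_i\big(1-\zeta(v/z_i)\big)=\pi_i-\kappa_{i-1}=\kappa_{i-1}\,g(\rho'_{i-1}).
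\end{equation}
Since $g(\rho_0)=g(\rho'_m)=0$, collecting the terms with the same $\kappa_i$ gives
\[
\Sigma=\sum_{i=0}^m\kappa_i\left(g(\rho_i)\frac{1-qt\rho_i\rho_i'}{1-qt\rho_i'}-g(\rho_i')\frac{1-qt\rho_i\rho_i'}{1-qt\rho_i}\right).
\]
Now
\[
g(\rho)\,\frac{1-qt\rho\rho'}{1-qt\rho'}=g(\rho)+\frac{Mqt\,\rho\rho'}{(1-qt\rho)(1-qt\rho')},
\]
and the last term is symmetric in $\rho$ and $\rho'$. So the coefficient of $\kappa_i$ in $\Sigma$ is just $g(\rho_i)-g(\rho'_i)$. By \eqref{tele},
\[
\Sigma=\sum_{i=1}^m\big((\pi_i-\kappa_i)-(\pi_i-\kappa_{i-1})\big)=\kappa_0-\kappa_m .
\]
This proves (R2) for $\Phi$ and completes the proof of Proposition \ref{base}.\qed

\end{document}
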